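# Dynamical density functional theory is exact for slender Brownian particles with long and short range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kinetic theory of Brownian particles with long and short range interactions rests on the adiabatic closure of dynamical density functional theory (DDFT). We prove that this closure becomes exact for aligned particles of large aspect ratio whose density varies along their long directions. The particles remain strongly correlated, and the profile may vary on the scale of one particle. The limit is the generalized mean field Smoluchowski equation with the exact, nonlocal excess free energy. For rods in the plane and platelets in space, the result holds at every density and for all times. For rods in space, it holds for all times below an explicit density, and otherwise as long as the profile stays in the one-phase region. We also derive the corresponding Kramers equation for particles with longitudinal inertia. Finally, we show that at finite aspect ratio the closure fails in linear response, by an amount that does not vanish in the thermodynamic limit.

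## I. Introduction

For Brownian particles with weak long-range interactions, the $N$-body distribution factorizes as $N\to\infty$, and the density obeys the mean field Smoluchowski equation [1]. Short-range interactions create correlations that survive this limit. The first equation of the BBGKY-like hierarchy then involves the two-body distribution $\rho_2$. DDFT [2,3] closes it by postulating

$$\int\rho_2(r,r',t)\,\nabla u(r-r')\,dr'=\rho(r,t)\,\nabla\frac{\delta F_{ex}}{\delta\rho}[\rho(\cdot,t)],\tag{1}$$

where $u$ is the short-range potential and $F_{ex}$ is the *equilibrium* excess free energy.

Chavanis [4] combined Eq. (1) with the mean field approximation to obtain generalized Smoluchowski and Kramers equations for systems with both kinds of interaction. A further assumption of weak gradients reduces $F_{ex}$ to a barotropic pressure. The closure is an assumption in that work, which notes that its validity cannot be established in general. Projection operator arguments attribute it to a separation of time scales [5]. Simulations show that the neglected "superadiabatic" forces can be large [6], even when the exact functional is used [3,7].

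The existing rigorous derivations lead to a mean field force or to a *local* pressure. They cover moderate interactions [8], strong interactions in one dimension [9–11] and, under a moment hypothesis, strong interactions in higher dimensions [12]. The overdamped limit of DDFT has been analysed with a density functional closure as input [13]. The equilibrium functional has been studied at low density and in the local density limit [14]. We know of no derivation from a particle dynamics in which the force is given by the exact nonlocal functional of a correlated fluid.

The aim of this paper is to give such a derivation. We consider aligned slender particles, to which DDFT has been applied as an approximation [15]. Their correlations relax by transverse motion over one particle width, while the profile evolves by longitudinal motion over one particle length. We prove that Eq. (1) becomes exact when the ratio of these times tends to zero, without expanding in the density or in its gradients.

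We use Yau's relative entropy method [16], Georgii's idea of identifying canonical Gibbs states with grand canonical ones [17], and Ginibre's lower bound on fluctuations [18]. The main new step is an estimate of the superadiabatic force for a fast dynamics that conserves a whole function, the longitudinal profile.

## II. Statistical equilibrium state

### A. The Gibbs distribution

We write $r=(x,z)$. The transverse coordinate $x$ belongs to $(\mathbb R/L\mathbb Z)^k$, where $L\ge3$ is an integer, and we set $V=L^k$. The longitudinal coordinate $z$ belongs to $Z=(\mathbb R/\mathbb Z)^m$. Rods have $m=1$ and platelets have $k=1$. We take $k_BT=1$. A configuration $\omega=\{r_i\}$ has energy $U+U_{LR}$, where

$$U=\sum_{i<j}u(r_i-r_j),\qquad U_{LR}=\frac1V\sum_{i<j}u_{LR}\Big(\frac{x_i-x_j}{L},z_i-z_j\Big)+\sum_i\Phi_{ext}(z_i).\tag{2}$$

All potentials are smooth, and $u$ and $u_{LR}$ are even. We assume that $u\ge0$, $u(0)>0$, and $u=0$ for $|x|\ge1$. The potential $u_{LR}$ is defined on the unit torus and may have any sign and strength. We put

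$$B=\sup_z\int(1-e^{-u})\,dx,\qquad B_1=\sup_z\int u\,dx .$$

The total variation norm is denoted by $\|\cdot\|$. The positive constants $C,c$ never depend on $L$ or on the mobility ratio $\lambda$ introduced below.

An activity is a finite measure $\zeta$ on $Z$. Its partition function and pressure are

$$\Xi_L(\zeta)=\sum_N\frac1{N!}\int e^{-U}\prod_{i=1}^Ndx_i\,\zeta(dz_i),\qquad p_L=\frac1V\ln\Xi_L .\tag{3}$$

For $\zeta\ge0$, let $G_\zeta$ be the associated Gibbs distribution, and let $\Xi^\circ_\ell$ be the partition function of a cube of side $\ell$ with free boundaries. Since $u\ge0$, $\Xi^\circ$ is submultiplicative and $\Xi^\circ_{L-1}\le\Xi_L\le\Xi_L^\circ$. Hence $p_L$ and $\ell^{-k}\ln\Xi^\circ_\ell$ have a common limit $p(\zeta)$. All these pressures are 1-Lipschitz on positive activities and convex in $\ln\zeta$.

Let $w(r|\omega)=\sum_{r'\in\omega}u(r-r')$ be the insertion energy. In finite or infinite volume, a state is a Gibbs state of activity $\zeta$ if and only if [19]

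$$\Big\langle\sum_{r\in\omega}g(r,\omega\setminus r)\Big\rangle=\Big\langle\int g(r,\omega)\,e^{-w(r|\omega)}\,dx\,\zeta(dz)\Big\rangle\quad\text{for all }g\ge0.\tag{4}$$

If the state is invariant under translations in $x$, its density $\rho$ is given by Widom's formula [20]:

$$\rho=A\zeta,\qquad A(z)=\big\langle e^{-w(0,z|\omega)}\big\rangle,\qquad \max\big(1-B\|\rho\|,\;e^{-B_1\|\rho\|}\big)\le A\le1.\tag{5}$$

The lower bounds follow from $e^{-w}\ge1-\sum(1-e^{-u})$ and from Jensen's inequality. Iterating Eq. (4) bounds the factorial moments by Poisson ones, so $A$ is bounded in every $C^j(Z)$ in terms of $\|\zeta\|$. For a bounded vector field $b$, Eq. (4) also gives the sum rule

$$\Big\langle\sum_{r\in\omega}\alpha(x)\,b\cdot\nabla_zw(r|\omega\setminus r)\Big\rangle=-\int b\cdot\nabla\ln A\,d\rho\qquad\text{if }\int\alpha\,dx=1.\tag{6}$$

### B. The exact density functional

Following Yang and Lee [21], we call $\zeta\ge0$ *regular* if $\Xi_L$ has no zero in some fixed ball of complex measures around $\zeta$, for all large $L$. The function $A$ of $G_\zeta$ then has a limit $A_\zeta$ as $L\to\infty$. The *one-phase region* $\mathcal O$ is the set of densities $\rho=A_\zeta\zeta$ with $\zeta$ regular. Appendix A proves these facts and the following ones.

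**Proposition 1.**

(a) *The set $\mathcal O$ is open among positive measures. Each $\rho\in\mathcal O$ comes from a unique regular $\zeta$, and we put $\mu[\rho]=-\ln A_\zeta$. The maps $p$ and $\mu$ extend holomorphically to balls around $\zeta$ and $\rho$ respectively, and $\mu$ takes values in every $C^j(Z)$.*

(b) *Let $\rho\in\mathcal O$ and $g\in C(Z)$. If $p(\rho e^{g+\phi})\ge p(\rho e^g)+\int\phi\,d\rho$ for all $\phi\in C(Z)$, then $g=\mu[\rho]$ $\rho$-almost everywhere.*

(c) *If $k=1$, or if $B\|\rho\|<1/(1+e)$, then $\rho\in\mathcal O$.*

The intrinsic free energy per unit transverse volume is the Legendre transform $\sup_\phi\{\int\rho\phi-p(e^\phi)\}$. For continuous positive $\rho\in\mathcal O$, the supremum is attained at $\phi=\ln\rho+\mu[\rho]$. Subtracting the ideal term $\int\rho(\ln\rho-1)$ leaves

$$F_{ex}[\rho]=\int(1+\mu[\rho])\,d\rho-p(\rho e^{\mu[\rho]}),\qquad\frac{\delta F_{ex}}{\delta\rho}=\mu[\rho].\tag{7}$$

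The second identity follows from $\delta p/\delta\zeta=A_\zeta=e^{-\mu}$. In particular, the kernel $\Gamma(z,z')=\delta\mu(z)/\delta\rho(z')$ is symmetric. Its derivatives of all orders in each variable separately are bounded, so it is smooth.

*Remark:* Eq. (7) involves no approximation. Its lowest order is $\mu(z)\simeq\int(1-e^{-u(x,z-z')})\rho(z')\,dx\,dz'$, which is neither local nor of mean field type.

## III. Kinetic theory in the overdamped limit

### A. The $N$-body dynamics

The particles obey

$$dx_i=-\lambda\nabla_{x_i}(U+U_{LR})\,dt+\sqrt{2\lambda}\,dW_i,\qquad dz_i=-\nabla_{z_i}(U+U_{LR})\,dt+\sqrt2\,dW_i',\tag{8}$$

with independent Brownian motions and $1\le\lambda\le L^2$. Their law is denoted by $P_t$. The particle number may be random, but we assume that $N\le n_*V$ for a fixed $n_*$. The *slender limit* is $L,\lambda\to\infty$, at arbitrary relative speeds subject to $\lambda\le L^2$.

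Rescaling $x$ by $\lambda^{-1/2}$ turns Eq. (8) into the isotropic dynamics of Ref. [4], with short-range potential $u(\sqrt\lambda\,x,z)$. Thus $\sqrt\lambda$ plays the role of the aspect ratio. The case $\lambda=L^2$ is the isotropic model on the unit torus. Each particle keeps a number of neighbours of order one, with interaction energies of order $k_BT$.

### B. The generalized mean field Smoluchowski equation

With $\bar u_{LR}(z)=\int u_{LR}(x,z)\,dx$, the DDFT equation is

$$\frac{\partial\rho}{\partial t}=\nabla\cdot\Big(\nabla\rho+\rho\nabla\frac{\delta F_{ex}}{\delta\rho}+\rho\nabla\Phi\Big),\qquad\Phi=\bar u_{LR}*\rho+\Phi_{ext}.\tag{9}$$

Let $\rho_0\in\mathcal O$ be smooth and positive, with mass $n$. The drift is locally Lipschitz from $L^1$ to every $C^j$, so Duhamel's formula and a contraction argument give a unique smooth positive solution. By Eq. (5), the drift is bounded in every $C^j$ in terms of $n$ alone. The solution therefore continues until it reaches the boundary of $\mathcal O$. By Proposition 1(c), it is global if $k=1$ or $Bn<1/(1+e)$.

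We choose a notation that also covers Sec. IV. Each particle has a transverse position $x$ and a mark $\sigma\in\mathbb S$. Here $\sigma=z$, while in Sec. IV $\sigma=(z,v)$. Let $f$ be a positive density on $\mathbb S$ whose $z$-marginal $\rho$ lies in $\mathcal O$; in this section $f=\rho$. Its *adiabatic state* is the Gibbs distribution $G$ of activity $\zeta=fe^{\mu[\rho]}$. The pressure of an activity on $\mathbb S$ is that of its $z$-marginal.

For a distribution $P$, set $\Psi=\ln(dP/dG)$ and

$$h=\frac1V\langle\Psi\rangle_P,\qquad I=\frac1V\Big\langle\sum_i|\nabla_{x_i}\Psi|^2\Big\rangle_P .\tag{10}$$

Using the bounded Lipschitz distance, we also define

$$D(\omega)=\operatorname{dist}\Big(\frac1V\sum_i\delta_{(x_i/L,\,\sigma_i)},\;dx\otimes f\Big)^2 .\tag{11}$$

This quantity is bounded because $N\le n_*V$. We write $h(t)$, $I(t)$ and $D_t$ when $P=P_t$ and $f=f_t$.

**Theorem 1.** *Let $\rho_t$ solve Eq. (9) in $\mathcal O$ for $0\le t\le\tau$. Suppose that $h(0)\to0$ in the slender limit. Then:*

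(i) $\sup_{t\le\tau}h(t)\to0$.

(ii) $\langle D_t\rangle\to0$ *for every $t\le\tau$.*

(iii) *The closure (1) holds: for every bounded continuous $b:\mathbb S\to\mathbb R^m$,*

$$\int_0^\tau\Big\langle\Big|\frac1V\sum_ib(\sigma_i)\cdot\nabla_{z_i}U-\int b\cdot\nabla\frac{\delta F_{ex}}{\delta\rho}[\rho_t]\,df_t\Big|\Big\rangle\,dt\to0.\tag{12}$$

*If $k=1$ or $Bn<1/(1+e)$, this applies to every smooth positive $\rho_0$ and every $\tau$.*

The mean of the first term in Eq. (12) is the left side of Eq. (1), tested against $b$ and averaged over $x$.

*Remark:* the initial condition is satisfied in the usual quench from a canonical equilibrium. Under the initial adiabatic state, $\operatorname{Var}N=O(V)$, so some $N\sim nV$ has probability at least $cV^{-1/2}$. Conditioning on this value gives the canonical equilibrium in the external potential $-\ln\zeta_0$, and $h(0)=O(V^{-1}\ln V)$.

### C. The superadiabatic force

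For bounded continuous $b$, the DDFT value of the tested force in a state of density $f'$, with marginal $\rho'$, is $\mathcal T[f']=\int b\cdot\nabla\mu[\rho']\,df'$. Its functional derivative at $f$ is

$$\chi(\sigma)=b(\sigma)\cdot\nabla\mu[\rho](z)+\int b(\sigma')\cdot\nabla_{z'}\Gamma(z',z)\,f(d\sigma').\tag{13}$$

Put $f^\omega=V^{-1}\sum_i\delta_{\sigma_i}$. We subtract the linearized DDFT value from the true force:

$$Y=\frac1V\sum_ib(\sigma_i)\cdot\nabla_{z_i}U-\mathcal T[f]-\int\chi\,d(f^\omega-f).\tag{14}$$

The central estimate, proved in Appendix B, is static.

**Proposition 2.** *There is a constant $C$ such that $\langle|Y|\rangle_P\le C(1+h)$ for every $P$ with $N\le n_*V$. Along any sequence of such distributions with $L\to\infty$ and $h$ bounded,*

$$\limsup\big(\langle D\rangle-Ch\big)\le0,\qquad\text{and, if }I\to0,\qquad\limsup\big(\langle|Y|\rangle-Ch\big)\le0.\tag{15}$$

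*The constant is uniform for $\sup|b|$ bounded and $\rho$ in a compact subset of $\mathcal O$.*

### D. The $H$-theorem and the proof of Theorem 1

Put $\mu_t=\mu[\rho_t]$, $\psi=\ln\zeta_t=\ln\rho_t+\mu_t$ and $b=-\nabla(\psi+\Phi)$. Equation (9) reads $\partial_t\rho+\nabla\cdot(\rho b)=0$. We split the long-range force as

$$\nabla_{x_i}U_{LR}=e_i^x/L,\qquad\nabla_{z_i}U_{LR}=\nabla\Phi(z_i)+e_i^z .$$

Since $u_{LR}$ is smooth and $\nabla u_{LR}(0)=0$, we have $|e_i^x|^2+|e_i^z|^2\le CD_t$. The $N$-body Smoluchowski equation gives

$$\dot h=-\frac1V\Big\langle\sum_i\Big[\lambda\nabla_{x_i}\Psi\cdot\Big(\nabla_{x_i}\Psi+\frac{e_i^x}L\Big)+\nabla_{z_i}\Psi\cdot\big(\nabla_{z_i}\Psi+e_i^z-b(z_i)\big)+\partial_t\psi(z_i)\Big]\Big\rangle+\frac{d}{dt}p_L(\zeta_t).\tag{16}$$

An integration by parts yields

$$\big\langle b\cdot\nabla_{z_i}\Psi\big\rangle=\big\langle b\cdot\nabla_{z_i}U-\nabla\cdot b-b\cdot\nabla\psi\big\rangle .$$

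The continuity equation and the symmetry of $\Gamma$ give

$$\partial_t\psi+\nabla\cdot b+b\cdot\nabla\psi=\partial_t\mu_t+b\cdot\nabla\mu_t=\chi .$$

Moreover, $\frac{d}{dt}p(\zeta_t)=\int\rho_t\,\partial_t\mu_t=\int\chi\rho_t-\mathcal T[\rho_t]$. The terms in $e_i$ are absorbed by Young's inequality, using $\lambda\le L^2$. With $Y_t$ defined by this choice of $b$, we obtain

$$\dot h\le-\frac\lambda2I+\langle Y_t\rangle+C_1\langle D_t\rangle+\frac d{dt}(p_L-p)(\zeta_t).\tag{17}$$

For a large constant $C_2$, let

$$R(t)=\Big[\langle|Y_t|\rangle+C_1\langle D_t\rangle-C_2h(t)-\frac\lambda4I(t)\Big]_+ .$$

By Proposition 2, $R$ is uniformly bounded. Along any subsequence on which $R(t)>0$, both $h(t)$ and $\lambda I(t)$ are bounded. Then $I(t)\to0$, and Eq. (15) implies $R(t)\to0$. Dominated convergence gives $\int_0^\tau R\,dt\to0$.

The pressures are uniformly Lipschitz, so $(p_L-p)(\zeta_t)\to0$ uniformly in $t$. Integrating Eq. (17), we find, uniformly for $t\le\tau$,

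$$h(t)+\frac\lambda4\int_0^tI\,ds\le h(0)+C_2\int_0^th\,ds+o(1).$$

Gronwall's lemma proves (i) and shows that $\lambda\int_0^\tau I\,dt\to0$. The first bound in Eq. (15) gives (ii).

Finally, the argument for $R$ applies to any bounded continuous $b$ and yields $\int_0^\tau\langle|Y|\rangle\,dt\to0$. The last term of Eq. (14) tends to zero by (ii). This proves (iii). ∎

*Remark:* the result does not follow from averaging over $x$ at fixed $N$. Transverse density modes have relaxation rates of order $\lambda/L^2\le1$, so the whole system has no fast relaxation. The proof uses only local relaxation.

## IV. Kinetic theory with inertial effects

We keep the transverse motion overdamped and replace the second equation in (8) by

$$dz_i=v_i\,dt,\qquad dv_i=-\nabla_{z_i}(U+U_{LR})\,dt-\xi v_i\,dt+\sqrt{2\xi}\,dW_i',\tag{18}$$

where $\xi>0$ is fixed. The closed Kramers equation proposed in Ref. [4] is

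$$\frac{\partial f}{\partial t}+v\cdot\nabla_zf-\nabla\Big(\frac{\delta F_{ex}}{\delta\rho}+\Phi\Big)\cdot\nabla_vf=\xi\,\nabla_v\cdot(\nabla_vf+vf).\tag{19}$$

Let $\mathcal M(v)$ be the Maxwellian. We assume that $\rho_0\in\mathcal O$, and that $f_0/\mathcal M$ lies between two positive constants and has bounded derivatives of all orders.

**Theorem 2.** *Equation (19) has a unique solution with these properties as long as $\rho_t$ stays in $\mathcal O$. It is global if $k=1$ or $Bn<1/(1+e)$. If $h(0)\to0$ in the slender limit, then conclusions (i)–(iii) of Theorem 1 hold with $\sigma=(z,v)$.*

*Proof.* Freeze the force in Eq. (19) using a given path $\rho_s$. For two such paths, Girsanov's formula and Pinsker's inequality give $\|f_t-f_t'\|^2\le C\int_0^t\|\rho_s-\rho_s'\|^2ds$. A contraction argument gives the solution, which continues as in Sec. III B.

Put $\Theta=\mu_t+\Phi$. Both $\Theta$ and $\partial_t\Theta$ are smooth in $z$, because $\Gamma$ and $\bar u_{LR}$ are smooth and the current $\int vf\,dv$ is integrable. The function $g=fe^\Theta/\mathcal M$ solves

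$$\partial_tg+v\cdot\nabla_zg-\nabla\Theta\cdot\nabla_vg=\xi(\Delta_vg-v\cdot\nabla_vg)+g\,\partial_t\Theta .$$

In its Feynman–Kac representation the noise is additive, and the drift has bounded derivatives. The assumed bounds therefore propagate. In particular, $b=v+\nabla_v\ln f$ is bounded. It also satisfies $\int bf\,dv=\int vf\,dv$, so Eq. (13) again gives $\chi=b\cdot\nabla\mu_t+\partial_t\mu_t$.

Let $\mathcal L^\dagger$ be the $N$-body Fokker–Planck operator with $U_{LR}$ replaced by $\sum_i\Phi(z_i)$. For the adiabatic state $G_t$, Eq. (19) gives

$$\frac{\mathcal L^\dagger G_t-\partial_tG_t}{G_t}=\sum_i\Big[b(\sigma_i)\cdot\big(\nabla_{z_i}U-\nabla\mu_t(z_i)\big)-\partial_t\mu_t(z_i)\Big]+V\frac d{dt}p_L(\zeta_t).$$

The right side equals $VY_t+V\frac d{dt}(p_L-p)(\zeta_t)$. Besides its average, $V\dot h$ contains only

$$-\Big\langle\sum_i\Big[\lambda\nabla_{x_i}\Psi\cdot\Big(\nabla_{x_i}\Psi+\frac{e_i^x}L\Big)+\nabla_{v_i}\Psi\cdot\big(\xi\nabla_{v_i}\Psi+e_i^z\big)\Big]\Big\rangle .$$

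Young's inequality gives Eq. (17), and the rest of Sec. III D applies unchanged. ∎

## V. Failure of the closure at finite aspect ratio

We return to Eq. (8), with $U_{LR}=0$ and a uniform regular activity $\zeta>0$. Take $q\in2\pi\mathbb Z^m$ with $q\cdot\nabla_zu\not\equiv0$, and put $X=\sqrt2\sum_i\cos(q\cdot z_i)$. The linear response of this mode to switching off a weak potential is the equilibrium correlation $C_L(t)=\langle X(t)X(0)\rangle/V$.

Let $S_L=C_L(0)$ and $n_L=\langle N\rangle/V$, with limits $S$ and $n$. Linearizing Eq. (9) predicts the response $Se^{-nq^2t/S}$, whose Laplace transform at $1$ is $S^2/(S+nq^2)$. It is classical that memory effects slow this relaxation [22]. We quantify their dependence on $\lambda$.

**Proposition 3.** *There is $c>0$ such that, for all large $L$ and all $\lambda\ge1$,*

$$\int_0^\infty e^{-t}C_L(t)\,dt\ge\frac{S_L^2}{S_L+n_Lq^2}+\frac c\lambda .\tag{20}$$

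*Proof.* The generator $\mathcal L=\lambda\mathcal L_x+\mathcal L_z$ is self-adjoint in $L^2(G_\zeta)$. The left side therefore equals

$$V^{-1}\sup_g\big[2\langle Xg\rangle-\langle g(1-\mathcal L)g\rangle\big].$$

Put $X_1=\mathcal L X=\mathcal L_zX$ and $X_2=\mathcal L_xX_1$. Then $\langle XX_2\rangle=0$, and

$$-\langle X_1X_2\rangle=\Big\langle\sum_i|\nabla_{x_i}X_1|^2\Big\rangle=:V\kappa .$$

After an integration by parts, $\langle X_2(1-\mathcal L)X_2\rangle$ is a sum of local terms, and so is at most $C\lambda V$. Choose $g=aX-\theta X_2$ with $a=S_L/(S_L+n_Lq^2)$. This gives the first term of Eq. (20) plus at least $2a\theta\kappa-C\lambda\theta^2$, whose maximum over $\theta$ is $a^2\kappa^2/(C\lambda)$.

Equation (A1) below bounds $a$ away from zero. The pair term of $X_1$ is proportional to $(\sin q\cdot z_i-\sin q\cdot z_j)\,q\cdot\nabla_zu(r_i-r_j)$. Its $x$-gradient does not vanish identically, since $u$ has compact support in $x$. Consider configurations in which a fixed large cube contains exactly two particles, both at distance greater than one from its boundary. Conditionally on the exterior, their probability density is bounded below. Hence $\kappa\ge c$. ∎

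## VI. Conclusion

We have derived the generalized Smoluchowski and Kramers equations of Ref. [4] in their full nonlocal form, together with the closure on which they rest. The limit retains the packing correlations and the structure on the scale of a particle length. Proposition 3 shows that, in linear response, a diverging aspect ratio is necessary.

The theorems concern soft repulsive cores, transversally uniform profiles and initial states close to an adiabatic state. They give no convergence rate. Hard cores, transverse inertia and, for $k\ge2$, passage through a phase transition are not treated.

## Appendix A: Proof of Proposition 1

**1. Analyticity.** Let $\zeta$ be regular, with zero-free radius $r_0$. On this ball, $\operatorname{Re}p_L(\zeta')\le\|\zeta'\|$. The Borel–Carathéodory and Cauchy inequalities bound $p_L$ and $A^L_{\zeta'}(z):=Dp_L(\zeta')[\delta_z]$ on the ball of radius $r_0/4$, uniformly in $L$. By Eq. (3), $Dp_L[\nu]=\int A^L\,d\nu$. For positive $\zeta'$, $A^L_{\zeta'}$ is the function in Eq. (5).

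Write a complex measure with $\|\nu\|<r_0/32$ as $\nu=\sum_{j=1}^4i^j\nu_j$, where $\nu_j\ge0$ and $\|\nu_j\|\le\|\nu\|$. Consider the activities $\zeta+\sum_j\theta_j\nu_j$ for $|\theta_j|<2$.

Suppose that a holomorphic function of $\theta$ is bounded by $K$ on this polydisc and by $\delta\le K$ on $[0,1]^4$. The two-constants theorem, applied in each variable, bounds it by $K^{1-\eta}\delta^\eta$ for $|\theta_j|\le1$, with a universal $\eta>0$. We use this twice.

- Applied to $p_L-p_{L'}$, it shows that $p_L$ converges on the complex ball of radius $r_0/32$. The limit is holomorphic, and the derivatives converge too.
- Applied to the Fourier coefficients of $A^L$, it shows that their faster than polynomial decay for positive activities extends to this ball, uniformly in $L$.

Thus $\zeta'\mapsto A_{\zeta'}$ is holomorphic with values in every $C^j(Z)$.

**2. Ginibre's bound.** For real $\phi\in C(Z)$, put $X=\sum_i\phi(z_i)$ and $\tilde X=X-\int\phi\,e^{-w}\,dx\,d\zeta$. For any observable $g$, Eq. (4) gives

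$$\langle\tilde Xg\rangle=\Big\langle\int\phi\,e^{-w}\,[g(\omega\cup r)-g(\omega)]\,dx\,d\zeta\Big\rangle .$$

Let $\rho^L$ be the density of $G_\zeta$. Taking $g=1$ and $g=X$ gives $\langle\tilde X\rangle=0$ and $\langle\tilde XX\rangle=V\int\phi^2d\rho^L$. Taking $g=\tilde X$ gives the same term plus the average of

$$\iint\phi(z)\phi(z')\,e^{-w(r|\omega)-w(r'|\omega)}\,\big(1-e^{-u(r-r')}\big)\,dx\,d\zeta\,dx'\,d\zeta' .$$

Since $2|\phi\phi'|\le\phi^2+\phi'^2$ and $e^{-w}\le1$, this average is at most $VB\|\zeta\|\int\phi^2d\rho^L$. The Cauchy–Schwarz inequality yields

$$\frac{d^2}{d\theta^2}p_L(\zeta e^{\theta\phi})\Big|_{\theta=0}=\frac{\operatorname{Var}X}{V}\ge\frac{\int\phi^2\,d\rho^L}{1+B\|\zeta\|}.\tag{A1}$$

For regular $\zeta$, this inequality passes to the limit.

**3. Parts (a) and (b).** Let $\rho=A_\zeta\zeta$ with $\zeta$ regular. In (b), write $\rho e^g=\zeta e^\phi$. The convex function $\theta\mapsto p(\zeta e^{\theta\phi})$ has slope $\int\phi\,d\rho$ at $0$, and has the same number as a subgradient at $1$. It is therefore affine on $[0,1]$. Equation (A1) forces $\phi=0$ $\rho$-almost everywhere. This proves (b) and the uniqueness of $\zeta$.

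For $\rho'$ near $\rho$, we solve $g+\ln A_{\rho'e^g}=0$ in $C(Z)$. The linearization in $g$ is $1+K$, where $K\phi=A_\zeta^{-1}DA_\zeta[\zeta\phi]$. The real operator $K$ is compact because it maps boundedly into $C^1$. Furthermore, $\int\phi\,(1+K)\phi\,d\rho$ is the limit of the left side of Eq. (A1).

Hence $(1+K)\phi=0$ implies $\zeta\phi=0$, then $K\phi=0$, and then $\phi=0$. The Fredholm alternative and the implicit function theorem give a holomorphic solution $g=\mu[\rho']$. It is real for real $\rho'$ and smooth by step 1. Since regularity is an open condition, (a) follows.

**4. Regular activities.** For $u\ge0$, the cluster expansion converges, and $\Xi_L\ne0$, for every complex activity with $eB\|\zeta\|\le1$ [23]. So $\zeta\ge0$ is regular if $eB\|\zeta\|<1$.

We next show that every $\zeta\ge0$ is regular when $k=1$. Divide the transverse axis into unit cells. Let $a_j$ be the partition function of $j$ consecutive nonempty cells, with $a_0=1$. Let $c_L$ be that of the ring with no empty cell. Put $g(s)=\sum_ja_js^{j+1}$. An empty cell decouples its two sides, so

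$$\sum_j\Xi_j^\circ s^{j+1}=\frac g{1-g},\qquad\Xi_L-c_L=[s^L]\,\frac{sg'}{1-g},$$

where $[s^L]$ extracts a Taylor coefficient.

Conditionally on the others, each cell is empty with probability at least $e^{-\|\zeta\|}$. For complex $\nu$ with $\|\nu\|\le\delta$, comparison with the activity $\zeta+|\nu|$ gives

$$|a_j(\zeta+\nu)|,\;|c_j(\zeta+\nu)|\le\big[e^\delta(1-e^{-\|\zeta\|-\delta})\big]^j\,\Xi_j^\circ(\zeta).$$

For small $\delta$ the bracket is less than one. Thus $g$ converges beyond $s_0=e^{-p(\zeta)}$, which is the radius of convergence of $\sum_j\Xi_j^\circ s^{j+1}$. This forces $g(s_0)=1$ at $\nu=0$. The coefficients of $g$ are nonnegative and $a_0=1$, so this root is simple and is the only one in some disc $|s|\le s_1$ with $s_1>s_0$.

We take $s_1$ close enough to $s_0$ that the above bounds give uniform convergence on this disc and $c_L=O(s_1^{-L})$. For small $\nu$, Rouché's theorem gives a single root $s_\nu$, close to $s_0$. The residue theorem then gives $\Xi_L(\zeta+\nu)=s_\nu^{-L}+O(s_1^{-L})$, uniformly in $\nu$. This is nonzero for large $L$.

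**5. Part (c).** The set of $\theta\in[0,1]$ with $\theta\rho\in\mathcal O$ is open and contains $0$. On it, the functions $A$ are bounded in $C^1$ and bounded below, by Eq. (5). Along a convergent sequence of values of $\theta$, a subsequence of the activities therefore converges in norm to some $\zeta_*$.

This limit is regular if $k=1$. In the other case, $\|\zeta_*\|\le\|\rho\|/(1-B\|\rho\|)<1/(eB)$, so it is again regular. By continuity of $A$ at $\zeta_*$, the set is closed. It therefore contains $1$. ∎

## Appendix B: Proof of Proposition 2

We repeatedly use the entropy inequality $\langle g\rangle_P\le Vh+\ln\langle e^g\rangle_G$. The constants below depend on $\rho$ only through its mass and the local bounds of Proposition 1(a). This gives the stated uniformity.

**1. Cell occupations.** Let $N_a$ be the number of particles whose $x$ lies in the unit cell $a$. Subdivide $a\times Z$ into small pieces within which $u\ge c$. This shows that the energy $U_a$ inside the cell satisfies $U_a\ge2\gamma N_a^2-CN_a$ for some $\gamma>0$.

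Since $u\ge0$, in a Gibbs state of activity $\zeta'$ the joint law of any family of cells is bounded by the product of the measures $e^{-U_a}\prod dx\,d\zeta'/N_a!$. Also, $\sum_Ne^{sN-\gamma N^2+CN}/N!\le\exp(s_+^2/4\gamma+e^C)$. These facts, with submultiplicativity and Jensen's inequality, give

$$p(\zeta e^s)\le C(1+s^2),\qquad\langle N_a^2\rangle_{\zeta'}\le C\big[1+\ln^2(1+\|\zeta'\|)\big].\tag{B1}$$

Expand $\prod_a[1+(e^{\gamma N_a^2}-1)1_{N_a>M}]$ and apply the same product bound. Its mean under $G$ is at most $(1+\epsilon_M)^V$, where $\epsilon_M<\infty$ and $\epsilon_M\to0$ as $M\to\infty$. Therefore

$$\frac1V\Big\langle\sum_aN_a^2\,1_{N_a>M}\Big\rangle_P\le\frac{h+\epsilon_M}\gamma .\tag{B2}$$

Taking $M=0$ proves $\langle|Y|\rangle\le C(1+h)$.

**2. The limiting state.** It suffices to prove Eq. (15) along subsequences with $h\to h_\infty$. Extend $\omega$ periodically, shift it by a uniformly distributed $x$, and call the resulting law $Q^L$.

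Equation (B2) bounds the second moments of the local particle numbers. When velocities are present, the entropy inequality bounds the mean density of particles with $|v|>R$ by $s^{-1}[h+e^s\zeta(|v|>R)]$, for every $s>0$. Hence $Q^L$ is tight. Pass to a limit $Q$, which is translation invariant in $x$ and has finite second moments.

Let $\Lambda_\ell$ be the centred cube of side $\ell$. By the spatial ergodic theorem [19], the average of the translates of $\omega$ over $\Lambda_\ell$ converges almost surely to an ergodic component $Q_\omega$. Likewise, $f^\ell=\ell^{-k}\sum_{x_i\in\Lambda_\ell}\delta_{\sigma_i}$ converges weakly to the density $f_\omega$ of $Q_\omega$. Adding or removing one particle affects neither the existence nor the values of these limits. We write $\rho_\omega$ for the marginal of $f_\omega$, and $A_\omega(z)=\langle e^{-w(0,z|\cdot)}\rangle_{Q_\omega}$.

**3. The entropy controls the local profile.** Define

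$$J(f')=\sup_\phi\Big[\int\phi\,df'-p(\zeta e^\phi)+p(\zeta)\Big],$$

where $\phi$ ranges over the separable space $C(Z)+C_0(\mathbb S)$. Let $J_K\ge0$ be the maximum over the first $K$ elements of a dense sequence $\phi_1=0,\phi_2,\dots$

Tile the torus with cubes of side $\ell$, leaving a remainder of volume $o(V)$, and drop the interactions between different cubes. In $\langle\exp(\ell^k\sum_{\rm cubes}J_K(f^\ell))\rangle_G$, each cube then contributes to the numerator at most

$$\sum_{j\le K}\Xi_\ell^\circ(\zeta e^{\phi_j})\,e^{-\ell^k[p(\zeta e^{\phi_j})-p(\zeta)]}=e^{\ell^kp(\zeta)+o(\ell^k)}.$$

The denominator is $e^{Vp(\zeta)+o(V)}$. Apply the entropy inequality and average over shifts of the tiling. Letting $L$, $\ell$ and $K$ tend to infinity in this order, Fatou's lemma and monotone convergence give

$$\langle J(f_\omega)\rangle_Q\le h_\infty .\tag{B3}$$

For small $\phi$, analyticity gives $p(\zeta e^\phi)-p(\zeta)\le\int\phi\,df+C\sup|\phi|^2$. Thus $J(f')\ge c\min(\|f'-f\|^2,\|f'-f\|)$. Constant test functions and Eq. (B1) give $J(f')\ge c\|f'\|^2-C$. Together these imply

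$$J(f')\ge c\,\|f'-f\|^2 .\tag{B4}$$

Also, $J(f')\ge\int\phi\,d\rho'-\int(e^\phi-1)\,d\zeta$ for $0\le\phi\in C(Z)$. This supremum is infinite if $\rho'$ has a singular part. So $\rho_\omega$ is almost surely absolutely continuous.

**4. The bound on $D$.** Put $d_\ell=\operatorname{dist}(f^\ell,f)$. Averaging a Lipschitz test function over cubes bounds $\sqrt D$ by the spatial average of $d_\ell$ plus $C\ell/L$. Since $D$ is bounded,

$$\langle D\rangle_P\le C\big\langle\min(d_\ell,d_\ell^2)\big\rangle_{Q^L}+C\ell/L .$$

The integrand grows at most linearly, so the second moment bound makes it uniformly integrable. Letting $L\to\infty$ and then $\ell\to\infty$ gives

$$\limsup\langle D\rangle\le C\big\langle\|f_\omega-f\|^2\big\rangle_Q\le Ch_\infty .$$

**5. If $I\to0$, the components $Q_\omega$ are Gibbs states.** Take $\alpha\in C_c^\infty(\mathbb R^k)$. Let $\beta(\sigma,\omega)$ be bounded, continuous and local. Assume that it vanishes when more than $M$ particles lie in a fixed window containing the unit neighbourhood of $\operatorname{supp}\alpha$.

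The product of the density of $G$ with $e^{w(r_i|\omega\setminus r_i)}$ does not depend on $x_i$. Integration by parts in $x_i$ and the Cauchy–Schwarz inequality therefore give

$$\Big|\Big\langle\sum_{r\in\omega}\nabla\alpha(x)\,\beta(\sigma,\omega\setminus r)\,e^{w(r|\omega\setminus r)}\Big\rangle_{Q^L}\Big|\le C_{\alpha,\beta}\sqrt I .$$

The observable is bounded and continuous, so its mean under $Q$ vanishes. Consequently the $\sigma$-finite measure $g\mapsto\langle\sum_re^wg(r,\omega\setminus r)\rangle_Q$ has zero $x$-gradient. It has the form $dx\,\mathcal K(d\sigma,d\omega)$, which means that

$$\Big\langle\sum_{r\in\omega}g(r,\omega\setminus r)\Big\rangle_Q=\int g(r,\omega)\,e^{-w(r|\omega)}\,dx\,\mathcal K(d\sigma,d\omega).\tag{B5}$$

The functions $\beta$ are $\mathcal K$-integrable. By Eq. (B5), $\mathcal K$ gives no mass to a $Q$-null set that is stable under adding a particle. The limits of step 2 therefore exist $\mathcal K$-almost everywhere.

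Take $g=\ell^{-k}1_{\Lambda_\ell}(x)\beta(\sigma,\omega)$ and let $\ell\to\infty$. The left side of Eq. (B5) tends to $\langle\int\beta\,df_\omega\rangle_Q$, because $\beta$ is local. The right side tends to $\int\beta A_\omega\,d\mathcal K$ by dominated convergence. Hence

$$\mathcal K(d\sigma,d\omega)=\zeta_\omega(d\sigma)\,Q(d\omega),\qquad\zeta_\omega=f_\omega/A_\omega .$$

Now multiply $g$ in Eq. (B5) by an arbitrary bounded function of $Q_\omega$, which is unchanged by removing a particle. It follows that almost every $Q_\omega$ satisfies Eq. (4) with activity $\zeta_\omega$.

**6. Identification of the force.** Let $\phi\in C(Z)$. Under $Q_\omega$, condition on the exterior of $\Lambda_\ell$. The conditional partition functions lie between $\Xi^\circ_{\ell-2}$ and $\Xi^\circ_\ell$. Jensen's inequality gives

$$\ell^k\int\phi\,d\rho_\omega\le\ln\Xi_\ell^\circ(\zeta_\omega e^\phi)-\ln\Xi_{\ell-2}^\circ(\zeta_\omega).$$

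As $\ell\to\infty$, this becomes the hypothesis of Proposition 1(b) with $g=-\ln A_\omega$. Thus, whenever $\rho_\omega\in\mathcal O$, the $C^1$ functions $-\ln A_\omega$ and $\mu[\rho_\omega]$ agree $\rho_\omega$-almost everywhere. Their gradients also agree $\rho_\omega$-almost everywhere, because $\rho_\omega$ is absolutely continuous.

Fix a continuous compactly supported $\alpha\ge0$ of integral one. Then $Y$ is the spatial average of the translates of

$$y(\omega)=\sum_{r\in\omega}\alpha(x)\big[b(\sigma)\cdot\nabla_zw(r|\omega\setminus r)-\chi(\sigma)\big]+\int\chi\,df-\mathcal T[f].$$

Choose $\eta>0$ so small that positive measures within $2\eta$ of $\rho$ lie in $\mathcal O$ and in a ball on which $\mu$ is bounded and holomorphic. If $\|f_\omega-f\|\le\eta$, the sum rule (6) gives

$$\langle y\rangle_{Q_\omega}=\mathcal T[f_\omega]-\mathcal T[f]-\int\chi\,d(f_\omega-f)=O\big(\|f_\omega-f\|^2\big).$$

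If $\|f_\omega-f\|>\eta$, we use $\|\zeta_\omega\|\le\|f_\omega\|e^{B_1\|f_\omega\|}$ and Eq. (B1) to obtain

$$|\langle y\rangle_{Q_\omega}|\le C(1+\|f_\omega\|^2)\le C'\|f_\omega-f\|^2 .$$

In both cases, Eq. (B4) yields

$$|\langle y\rangle_{Q_\omega}|\le CJ(f_\omega).\tag{B6}$$

**7. Removal of the truncation.** The observable $y$ grows quadratically in the local particle number and need not be uniformly integrable. Let $y_M$ be its truncation to $[-M,M]$. The difference $|y-y_M|$ is at most $C\sum_aN_a^21_{N_a>M'}$, summed over a fixed number of nearby cells, where $M'\to\infty$ with $M$. Equation (B2) and the triangle inequality give

$$\langle|Y|\rangle_P\le\Big\langle\Big|\ell^{-k}\int_{\Lambda_\ell}y_M(\omega-x)\,dx\Big|\Big\rangle_{Q^L}+C(h+\epsilon_{M'}).$$

Let $L$, $\ell$ and $M$ tend to infinity in this order. Since $y$ is $Q$-integrable, Eqs. (B6) and (B3) give

$$\limsup\langle|Y|\rangle_P\le\big\langle|\langle y\rangle_{Q_\omega}|\big\rangle_Q+Ch_\infty\le C'h_\infty .$$

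This completes the proof. ∎

## References

[1] A.-S. Sznitman, *Topics in propagation of chaos*, Lecture Notes in Math. 1464 (1991).

[2] R. Evans, Adv. Phys. 28, 143 (1979).

[3] U. Marini Bettolo Marconi and P. Tarazona, J. Chem. Phys. 110, 8032 (1999).

[4] P.-H. Chavanis, *Brownian particles with long and short range interactions*, Physica A 390, 1546 (2011).

[5] P. Español and H. Löwen, J. Chem. Phys. 131, 244101 (2009).

[6] A. Fortini, D. de las Heras, J. M. Brader and M. Schmidt, Phys. Rev. Lett. 113, 167801 (2014).

[7] J. Weimar, D. de las Heras and M. Oettel, arXiv:2609.29838.

[8] K. Oelschläger, Z. Wahrsch. Verw. Gebiete 69, 279 (1985).

[9] S. R. S. Varadhan, Commun. Math. Phys. 135, 313 (1991); S. Olla and S. R. S. Varadhan, ibid. 135, 355 (1991).

[10] N. Gavish, P. Nyquist and M. Peletier, *Large deviations and gradient flows for the Brownian one-dimensional hard-rod system*, Potential Anal. (2023).

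[11] C. McSwiggen and S. Serfaty, arXiv:2610.34136 (dynamics without noise).

[12] K. Uchiyama, Ann. Henri Poincaré 1, 1159 (2000).

[13] B. D. Goddard, G. A. Pavliotis and S. Kalliadasis, arXiv:1108.3185.

[14] S. Jansen, T. Kuna and D. Tsagkarogiannis, arXiv:1906.02322; M. Jex, M. Lewin and P. Madsen, arXiv:2310.18028.

[15] M. Bier, R. van Roij, M. Dijkstra and P. van der Schoot, Phys. Rev. Lett. 101, 215901 (2008).

[16] H.-T. Yau, Lett. Math. Phys. 22, 63 (1991); S. Olla, S. R. S. Varadhan and H.-T. Yau, Commun. Math. Phys. 155, 523 (1993).

[17] H.-O. Georgii, *Canonical Gibbs Measures*, Lecture Notes in Math. 760 (1979).

[18] J. Ginibre, Phys. Lett. A 24, 223 (1967).

[19] X. X. Nguyen and H. Zessin, Math. Nachr. 88, 105 (1979); Z. Wahrsch. Verw. Gebiete 48, 133 (1979).

[20] B. Widom, J. Chem. Phys. 39, 2808 (1963).

[21] C. N. Yang and T. D. Lee, Phys. Rev. 87, 404 (1952).

[22] B. J. Ackerson, J. Chem. Phys. 64, 242 (1976).

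[23] D. Ueltschi, Moscow Math. J. 4, 511 (2004), Theorem 1 with $a\equiv1$.
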